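\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\agents}{\mathcal{N}}
\newcommand{\goods}{\mathcal{G}}
\newcommand{\allocation}{\mathcal{A}}
\newcommand{\lottery}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\WEF}{\mathsf{WEF}}
\newcommand{\WPROP}{\mathsf{WPROP}}
\newcommand{\WSD}{\mathsf{WSD}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Best of Both Worlds with Entitlements: A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Best of Both Worlds} (BoBW) lottery over allocations of indivisible goods is exactly fair in expectation and approximately fair in every outcome. Hoefer, Schmalhofer and Varricchio proved that, for additive valuations and arbitrary entitlements, one can compute in strongly polynomial time a lottery that is ex-ante weighted envy-free in the sense of stochastic dominance ($\WSD$-$\EF$), ex-post weighted proportional up to one good ($\WPROP1$), and ex-post weighted envy-free up to one transfer ($\WEF(1,1)$).

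We give a short proof of the full theorem. All three guarantees are read off from one number, the time at which the eating procedure exhausts the goods that an agent values above a threshold. The proof needs no picking sequences, no bihierarchies, and no theorem on the utility lost in rounding. Its only outside tool is bipartite matching.
\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible goods are to be divided among $n$ agents. Envy-freeness ($\EF$) can fail already for a single good, so one either asks for it in expectation or relaxes it, usually to envy-freeness up to one good ($\EF1$). Freeman et al.~\cite{FSV20} and Aziz~\cite{Aziz20} showed that for additive valuations one lottery can do both: it is $\EF$ in expectation (ex-ante), and each of its outcomes is $\EF1$ (ex-post).

Hoefer, Schmalhofer and Varricchio~\cite{HSV} found the counterpart for agents with different \emph{entitlements}. Their lottery is ex-ante $\WSD$-$\EF$ and ex-post $\WPROP1+\WEF(1,1)$, and they show that no stronger notion in the family $\WEF(x,y)$ can be guaranteed in its place. The ex-ante part of their proof takes a few lines, and nearly all of the work goes into the ex-post part. In this paper we show that the ex-post part follows from the same observation as the ex-ante part.

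\subsection{Our Contribution}

We reprove the main theorem of~\cite{HSV}, including its running time. The construction is a familiar one. Agents eat their favorite goods at speeds $w_i$, each agent's meal is cut into units, and each unit is rounded to one good. Our contribution is the analysis.

Let $U$ be the set of goods that agent $i$ values at or above some threshold, and let $T$ be the time at which $U$ runs out. Before $T$, agent $i$ eats only from $U$. After $T$, nobody does. Hence in every outcome $i$ gets at least $\floor{w_iT}$ goods of $U$, and each agent $j$ gets at most $\ceil{w_jT}$. Moving one good of $U$ from $j$ to $i$ pays for both rounding errors, which gives $\WEF(1,1)$. Since $T\ge |U|$, the lower bound also gives $\WPROP1$.

For comparison, the proof in~\cite{HSV} rounds with the bihierarchy theorem of Budish et al.~\cite{BCKM13}. To obtain $\WEF(1,1)$, it develops stopping times in three lemmas, orders the goods by these times into a picking sequence, and shows by induction that the sequence reproduces the outcome. It then applies a characterization of fair picking sequences, extended from~\cite{CSS22} and proved by a second, longer induction. It obtains $\WPROP1$ separately, from the utility guarantee of~\cite{BCKM13} as strengthened in~\cite{FSV20}. Here the count above (Lemma~\ref{lem:count}) replaces both ex-post arguments. For rounding we need only the Birkhoff--von Neumann theorem, whose short proof we include.

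\subsection{Related Work}

Weighted fair division is surveyed by Suksompong~\cite{Suk25}. We discuss only the work closest to our argument.

The eating procedure is due to Bogomolnaia and Moulin~\cite{BM01}, and so is the idea of proving ex-ante envy-freeness by looking at the time when a set of best goods runs out. Our ex-ante argument is the weighted version of theirs given in~\cite{HSV}. Aziz~\cite{Aziz20} cuts each agent's meal into units and applies the Birkhoff--von Neumann theorem; a similar device appears in the rounding of Shmoys and Tardos~\cite{ST93}. Comparing bundles threshold by threshold is the standard link between stochastic dominance and additive utility.

Aziz, Ganguly and Micha~\cite{AGM23} also obtain ex-ante weighted envy-freeness, for all consistent utilities, together with ex-post $\WEF(1,1)$. They give a second algorithm that achieves ex-post $\WPROP1$ along with Pareto optimality. Their first algorithm is the weighted form of the construction in~\cite{Aziz20}, with the envy bound derived through picking sequences.\footnote{The description of the method of~\cite{AGM23} in this sentence is from memory and has not been rechecked against the full text.} The lottery below is essentially that one, and we claim no novelty for it.

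Vishwa Prakash and Nimbhorkar~\cite{VN24} use matchings to characterize the allocations that are $\WPROP1$ for all valuations consistent with given rankings. Our proof of $\WPROP1$ checks a counting condition of the same kind. They obtain a simple lottery that is ex-ante $\WSD$-$\EF$ and ex-post $\WPROP1$, but their result does not include $\WEF(1,1)$. Wu et al.~\cite{WZZ25} analyze weighted picking sequences in continuous time and prove a BoBW result for chores.

More recently, Lin et al.~\cite{LLTZ26} proved that ex-ante weighted envy-freeness and ex-post weighted envy-freeness up to one transfer are compatible for mixtures of goods and chores. They combine an eating lottery with a maximum-entropy argument. Panchapakesan and Vaish~\cite{PV26} derive BoBW lotteries from results on subsidies by linear programming duality. Their reduction allows entitlements, but it is existential and concerns expected utilities rather than stochastic dominance.

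\section{Preliminaries}

Let $\agents$ be a set of $n$ agents and $\goods$ a set of $m\ge1$ goods. Agent $i$ has an entitlement $w_i>0$, where $\sum_i w_i=1$, and an additive valuation $v_i(S)=\sum_{g\in S}v_i(g)$ with $v_i(g)\ge0$. Her \emph{favorite} good in a nonempty set is the one she values most, with ties resolved by a fixed order on $\goods$. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.

\paragraph{Top Sets.}
A \emph{top set} of agent $i$ is a set of the form $U_i(\theta)=\{g\in\goods : v_i(g)\ge\theta\}$ with $\theta\ge0$. A good $g$ lies in $U_i(\theta)$ exactly when $\theta\le v_i(g)$, so
\begin{equation}\label{eq:layers}
v_i(S)=\int_0^\infty |S\cap U_i(\theta)|\,d\theta \qquad\text{for all } S\subseteq\goods.
\end{equation}
To prove a linear inequality between the values of fixed bundles, it therefore suffices to prove it for the numbers of goods that these bundles have in each top set.

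\subsection{Weighted Fairness Notions}

An \emph{allocation} $\allocation=(A_1,\dots,A_n)$ is a partition of $\goods$ into possibly empty bundles. A \emph{lottery} is a probability distribution over allocations. It has a property \emph{ex-post} if all allocations in its support have that property.

\begin{definition}[$\WPROP1$]
An allocation is $\WPROP1$ if for every agent $i$ with $A_i\ne\goods$ there is a good $g\notin A_i$ with $v_i(A_i+g)\ge w_i\, v_i(\goods)$.
\end{definition}

\begin{definition}[$\WEF(1,1)$]
An allocation is $\WEF(1,1)$ if for all agents $i\ne j$ with $A_j\neq\emptyset$ there is a good $g\in A_j$ with $v_i(A_i+g)/w_i\ge v_i(A_j-g)/w_j$.
\end{definition}

In the excluded cases, the inequalities hold without adding or moving any good.

\begin{definition}[$\WSD$-$\EF$]
A lottery is ex-ante $\WSD$-$\EF$ if $\E|A_i\cap U|/w_i\ge \E|A_j\cap U|/w_j$ for all agents $i,j$ and every top set $U$ of $i$.
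\end{definition}

This is the definition of~\cite{HSV}, since $\E|A_j\cap U|=\sum_{g\in U}\Pr[g\in A_j]$. By~\eqref{eq:layers} it implies ex-ante \emph{weighted envy-freeness}, that is, $\E[v_i(A_i)]/w_i\ge\E[v_i(A_j)]/w_j$ for all $i,j$.

\subsection{Random Allocations}

A nonnegative square matrix is \emph{doubly stochastic} if each row and each column sums to $1$. We recall the following classical fact with its usual proof.

\begin{theorem}[Birkhoff--von Neumann~\cite{Bir46}]\label{thm:bvn}
For every doubly stochastic $N\times N$ matrix $Z$ there is a random bijection $\sigma$ from rows to columns with $\Pr[\sigma(r)=c]=z_{rc}$ for all $r,c$. Its distribution can be found by computing at most $N^2$ perfect matchings.
\end{theorem}

\begin{proof}
Suppose all rows and columns of a nonnegative matrix have the same sum $s>0$. Any $k$ rows have total mass $ks$, so their positive entries meet at least $k$ columns. By Hall's theorem, some bijection from rows to columns uses only positive entries. Let $\lambda$ be the least of these entries. Give the bijection probability $\lambda$, and subtract $\lambda$ from each of its entries. All rows and columns now sum to $s-\lambda$, and there is a new zero entry. Starting from $Z$, we reach the zero matrix within $N^2$ rounds, and the probabilities sum to $1$.
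\end{proof}

\section{Additive Valuations with Entitlements}

This section proves the following result, which is Theorem~2 of~\cite{HSV}.

\begin{theorem}\label{thm:main}
Given additive valuations and arbitrary entitlements, a lottery that is ex-ante $\WSD$-$\EF$, ex-post $\WEF(1,1)$ and ex-post $\WPROP1$ can be computed in strongly polynomial time.
\end{theorem}

\subsection{The Lottery}

We build the lottery $\lottery$ in three steps.

\begin{enumerate}
\item \textbf{Eat.} Regard each good as one divisible unit. From time $0$ on, each agent $i$ eats her favorite unfinished good at speed $w_i$. The speeds sum to $1$, so the process ends at time $m$.

\item \textbf{Cut.} For $k=1,\dots,\ceil{w_im}$, the $k$-th \emph{slot} of agent $i$ is the time interval $[\frac{k-1}{w_i},\frac{k}{w_i})$. Form a matrix with a row for each slot of each agent and a column for each good. An entry records how much of the good the agent eats during the slot. Each column sums to $1$, and each row to at most $1$. If there are $N$ rows, their deficits total $d=N-m$. Append $d$ \emph{dummy} columns and spread each row's deficit evenly over them. The resulting matrix $Z$ is doubly stochastic.

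\item \textbf{Match.} Match slots to columns at random by applying Theorem~\ref{thm:bvn} to $Z$. Give each agent the goods matched to her slots, ignoring dummies.
\end{enumerate}

Every good is matched exactly once, so each outcome is an allocation. The probability that an agent receives a good equals the amount of it that she ate. Moreover, a slot is only ever matched to a column in which it has a positive entry.

\begin{example}
Let $w_1=\frac23$ and $w_2=\frac13$, with rankings $g_1\succ_1 g_2\succ_1 g_3\succ_1 g_4$ and $g_2\succ_2 g_4\succ_2 g_1\succ_2 g_3$. The goods $g_1,\dots,g_4$ run out at times $\frac32,2,\frac72,4$, and $Z$ is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|ccccc}
\text{agent}&\text{slot}&g_1&g_2&g_3&g_4&\text{dummy}\\\hline
1&[0,\frac32)&1&0&0&0&0\\
1&[\frac32,3)&0&\frac13&\frac23&0&0\\
1&[3,\frac92)&0&0&\frac13&\frac13&\frac13\\
2&[0,3)&0&\frac23&0&\frac13&0\\
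2&[3,6)&0&0&0&\frac13&\frac23
\end{array}
\]
Agent $2$ receives $\{g_2\}$, $\{g_4\}$ or $\{g_2,g_4\}$, each with probability $\frac13$, and agent $1$ receives the rest.
\end{example}

\subsection{Ex-ante and Ex-post Guarantees}

\begin{lemma}\label{lem:count}
Let $U$ be a top set of agent $i$, and let $T\in[0,m]$ be the first time at which all goods of $U$ are finished. Then $T\ge|U|$, and for every agent $j$:
\begin{enumerate}
\item[(a)] $\E|A_i\cap U|=w_iT$ and $\E|A_j\cap U|\le w_jT$;
\item[(b)] $|A_i\cap U|\ge\floor{w_iT}$ and $|A_j\cap U|\le\ceil{w_jT}$ in every outcome of $\lottery$.
\end{enumerate}
\end{lemma}

\begin{proof}
The total amount eaten by time $T$ is $T$, and it includes all of $U$. Hence $T\ge|U|$.

Before time $T$ some good of $U$ is unfinished, so agent $i$ eats only from $U$. From time $T$ on, nobody eats from $U$. This gives (a).

The first $\floor{w_iT}$ slots of $i$ end by time $T$. Their rows thus have all their mass on $U$, and each is matched to a good of $U$. A slot of $j$ can be matched to a good of $U$ only if it starts before time $T$, and $j$ has $\ceil{w_jT}$ such slots. This gives (b).
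\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an agent $i$. Below, $U$ ranges over her top sets and $T$ is the corresponding time from Lemma~\ref{lem:count}.

\medskip\noindent\textit{Ex-ante $\WSD$-$\EF$.}
By part (a), $\E|A_i\cap U|/w_i=T\ge\E|A_j\cap U|/w_j$ for every $j$.

\medskip\noindent\textit{Ex-post $\WEF(1,1)$.}
Fix an outcome and an agent $j\ne i$ with $A_j\ne\emptyset$. Let $g$ be $i$'s favorite good in $A_j$. If $g\in U$, then by part (b),
\[
\frac{|(A_i+g)\cap U|}{w_i}\;\ge\;\frac{\floor{w_iT}+1}{w_i}\;\ge\;T\;\ge\;\frac{\ceil{w_jT}-1}{w_j}\;\ge\;\frac{|(A_j-g)\cap U|}{w_j}.
\]
If $g\notin U$, then $A_j\cap U=\emptyset$, so the first term is again at least the last. As $g$ does not depend on $U$, \eqref{eq:layers} yields $v_i(A_i+g)/w_i\ge v_i(A_j-g)/w_j$.

\medskip\noindent\textit{Ex-post $\WPROP1$.}
Fix an outcome with $A_i\ne\goods$, and let $g$ be $i$'s favorite good outside $A_i$. If $g\in U$, then
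\[
|(A_i+g)\cap U|\;\ge\;\floor{w_iT}+1\;\ge\;w_iT\;\ge\;w_i|U|.
\]
If $g\notin U$, then $U\subseteq A_i$, so the first term equals $|U|\ge w_i|U|$. Now \eqref{eq:layers} yields $v_i(A_i+g)\ge w_i\,v_i(\goods)$.

\medskip\noindent\textit{Running time.}
An agent switches goods only when her current good runs out. Step~1 therefore has at most $m$ phases, each computed with $O(nm)$ operations. The matrix $Z$ has $N<m+n$ rows, and its entries for the goods are found by intersecting intervals. Step~3 computes at most $N^2$ perfect matchings. So the number of arithmetic operations and comparisons is polynomial in $n$ and $m$.

For rational input, the numbers also have polynomial length. Valuations are only compared. Write $w_i=p_i/q$ over a common denominator, and let $t_g$ be the time at which $g$ runs out. An agent $i$ who eats from $g$ does so during an interval $[s_{ig},t_g)$, where $s_{ig}$ is $0$ or an earlier time $t_h$. Summing over these agents gives
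\[
P_g\,t_g=q+\sum_i p_i\,s_{ig},\qquad\text{where } P_g=\sum_i p_i\le q.
\]
In order of time, each good thus contributes at most one new factor $P_g$ to the denominators, so all $t_g\in[0,m]$ have the common denominator $P=\prod_gP_g\le q^m$. The amounts eaten in each phase and the entries of $Z$ then have the common denominator $qP\max\{d,1\}$. Step~3 preserves this denominator, since it only subtracts entries from one another.
\end{proof}

\paragraph{Remark: The Original Lottery.}
The same analysis covers the lottery of~\cite{HSV}, which rounds the same eating process. There, each agent receives only goods she has eaten from. Within each prefix of her own ranking, the number of goods she receives is the amount she ate, rounded up or down. Part (a) of Lemma~\ref{lem:count} is unchanged, and the lower bound in (b) holds because $U$ is a prefix for $i$. For the upper bound, take the prefix of $j$'s ranking that ends with the last good of $U$ she eats, if there is one. It contains $A_j\cap U$, and $j$ eats from it only before time $T$. Hence $|A_j\cap U|\le\ceil{w_jT}$.

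\section{Extension to Multi-Demand Valuations}

Lemma~\ref{lem:count} also gives a short proof of a second result of~\cite{HSV}. A valuation $v_i$ is \emph{multi-demand} if, for some integer $k_i\ge1$, each bundle is worth the sum of the values of its best $k_i$ goods. The case $k_i\ge m$ is the additive one. A lottery is ex-ante $\EF$ if $\E[v_i(A_i)]\ge\E[v_i(A_j)]$ for all $i,j$. An allocation is $\EF1$ if, whenever $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j-g)$. The lottery $\lottery$ and Lemma~\ref{lem:count} involve only the values of single goods, so both remain available.

\begin{proposition}[\cite{HSV}]
If entitlements are equal and valuations are multi-demand, then $\lottery$ is ex-ante $\EF$ and ex-post $\EF1$.
\end{proposition}

\begin{proof}
Fix $i\neq j$ and let $\varphi(x)=\min\{k_i,x\}$. In place of~\eqref{eq:layers} we have $v_i(S)=\int_0^\infty\varphi(|S\cap U_i(\theta)|)\,d\theta$, so it again suffices to consider a top set $U$ of $i$ and its time $T$.

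By Lemma~\ref{lem:count} with $j=i$, the count $|A_i\cap U|$ has mean $T/n$ and takes only the values $\floor{T/n}$ and $\ceil{T/n}$. The function $\varphi$ is affine between these values, and it is concave and nondecreasing. Jensen's inequality gives
\[
\E\,\varphi(|A_i\cap U|)=\varphi(T/n)\ge\varphi(\E|A_j\cap U|)\ge\E\,\varphi(|A_j\cap U|),
\]
which proves ex-ante $\EF$.

Now fix an outcome with $A_j\ne\emptyset$, and let $g$ be $i$'s favorite good in $A_j$. If $g\in U$, then $|A_i\cap U|\ge\floor{T/n}\ge\ceil{T/n}-1\ge|(A_j-g)\cap U|$. If $g\notin U$, the last count is $0$. Applying $\varphi$ and integrating proves $\EF1$.
\end{proof}

\section{Conclusions and Future Work}

The ex-ante and ex-post guarantees of weighted eating have a common source. The time at which a top set runs out bounds how much of it each agent eats, and rounding by slots weakens each of these bounds by less than one good. Since the witnessing goods depend only on rankings, the guarantees hold simultaneously for all additive valuations consistent with those rankings. It would be interesting to know whether a count of this kind can also simplify the result of~\cite{LLTZ26} for mixtures of goods and chores.

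\end{document}
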